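\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Msym}{M_{\rm sym}}

\begin{document}

\title[Elastic graphs above an arbitrary obstacle]{Uniqueness and solvability for elastic graphs above an arbitrary obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{obstacle problem; elastic energy; uniqueness; symmetry; Legendre transform.}
\subjclass[2020]{49J40; 34B15; 53A04}

\begin{abstract}
We study the $p$-elastic energy, $1<p<\infty$, of graphs with fixed ends lying above an obstacle. Without any symmetry, shape or smallness condition, we prove that the variational inequality has at most one solution and that this solution is the global minimizer. In particular, minimizers inherit the symmetry of the obstacle. We also give a necessary and sufficient condition for existence, which is an explicit inequality for all symmetric obstacles and for all cones. As an application, gradient flows with bounded slope converge to the minimizer.
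\end{abstract}

\maketitle

\section{Introduction}

Let $1<p<\infty$. The $p$-elastic energy of a plane curve is $\int|\kappa|^p\,ds$, and $p=2$ gives the bending energy of Bernoulli and Euler. For the graph of $u:[0,1]\to\R$ it equals
\[
\W(u):=\int_0^1|g(u')u''|^p\,dx,\qquad g(q):=(1+q^2)^{-1-\frac r2},\qquad r:=1-\frac1p\in(0,1).
\]
We consider the obstacle problem
\begin{equation}\label{M}\tag{M}
\min_{v\in M}\W(v),\qquad M:=\{v\in W^{2,p}(0,1)\cap W^{1,p}_0(0,1)\mid v\ge\psi\},
\end{equation}
together with the variational inequality satisfied by its solutions:
\begin{equation}\label{P}\tag{P}
\text{find } u\in M\text{ such that }\W'(u)(v-u)\ge0\text{ for all }v\in M.
\end{equation}
Throughout the paper we make only the following standard assumption.

\begin{assumption}\label{ass}
The obstacle $\psi\in C([0,1])$ satisfies $\psi(0)<0$, $\psi(1)<0$ and $\max\psi>0$.
\end{assumption}

We write $v^*(x):=v(1-x)$, call $v$ \emph{symmetric} if $v=v^*$, and denote by $\Msym$ the set of symmetric elements of $M$. We call $\psi$ a \emph{cone with apex at} $x_0\in(0,1)$ if it is affine on $[0,x_0]$ and on $[x_0,1]$. Put
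\[
k(q):=(1+q^2)^{-\frac r2},\qquad \Gamma(q):=\int_q^\infty g\,dt,\qquad c_0:=\int_\R g\,dt,
\]
and define the symmetric concave function $U_0\in C([0,1])$ by
\begin{equation}\label{U0}
U_0\Big(\frac{\Gamma(q)}{c_0}\Big)=\frac{k(q)}{rc_0}\quad(q\in\R),\qquad U_0(0)=U_0(1)=0.
\end{equation}
For $p=2$ its graph is the arch of the rectangular elastica studied in \cite{DG}, whose height is $c_*:=U_0(\frac12)=0.8346\ldots$.

The energy $\W$ is neither convex nor coercive. For $p=2$, Dall'Acqua and Deckelnick \cite{DD} found minimizers in $M$ for small obstacles, and in $\Msym$ for symmetric obstacles below $U_0$. M\"uller \cite{Mu19} showed that \eqref{M} has no solution for symmetric cones higher than $c_*$. Yoshizawa \cite{Y} and, independently, Miura \cite{Mi21} proved that for a symmetric cone there is exactly one minimizer in $\Msym$ if $\psi(\frac12)<c_*$, and none otherwise. The paper \cite{Y} also treats the variational inequality in $\Msym$, and \cite{DMOY} extends the classification of minimizers to all $p$. Symmetry of minimizers in $M$ has been obtained only under smallness conditions \cite{Mu21,DMOY}. See \cite[Section 2]{Y25} for a recent survey. To our knowledge, the following questions, which go back to \cite{Mu19}, have remained open.
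\begin{enumerate}
\item[(i)] \emph{Are minimizers in $M$ unique, and are they symmetric when $\psi$ is?} This was not known even for all symmetric cones below the threshold.
\item[(ii)] \emph{Does existence fail as soon as $\psi$ exceeds $U_0$ at a single point?}
\item[(iii)] \emph{For which obstacles is the infimum attained by a graph?}
\end{enumerate}

Our first theorem answers (i), also for critical points.

\begin{theorem}\label{thm1}
Problem \eqref{P} has at most one solution. If $u$ solves \eqref{P}, then $u$ is the unique solution of \eqref{M}. In particular, $u$ is symmetric whenever $\psi$ is.

Moreover, $u\in C^2([0,1])$ and $u''<0$ in $(0,1)$. If the coincidence set $\{u=\psi\}$ is finite, as it is for every cone, then $u\notin C^3((0,1))$.
\end{theorem}

The regularity statements are essentially contained in \cite{DD,Y,DMOY}; the new part is the first paragraph. For symmetric $\psi$, minimizers in $\Msym$ also solve \eqref{P} (see Lemma~\ref{lem:pen}), so our results cover the symmetric problem as well.

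To describe solvability, set $\Phi(q):=k(q)/(r\Gamma(q))$. For $0<x<1$ let $\Theta(x)$ be the unique root $y>0$ of $y=x\,\Phi\big(\frac{1-x}{y}\big)$, and put
\[
U_*(x):=\min\{U_0(x),\Theta(x),\Theta(1-x)\}.
\]
There is $x_*\in(0,\frac12)$ such that $U_*=U_0$ on $[x_*,1-x_*]$ and $U_*<U_0$ elsewhere in $(0,1)$; see Lemma~\ref{lem:Theta}. Numerically, $x_*\approx0.143$ for $p=2$.

\begin{theorem}\label{thm2}
The following statements hold.
\begin{itemize}
\item[(i)] If \eqref{M} has a solution $u$, then $\psi\le u<U_0$ in $(0,1)$.
\item[(ii)] If $\psi<U_*$ in $(0,1)$, then \eqref{M} has a solution.
\item[(iii)] If $\psi$ is symmetric, then \eqref{M} has a solution if and only if $\psi<U_0$ in $(0,1)$.
\item[(iv)] If $\psi$ is a cone with apex at $x_0$, then \eqref{M} has a solution if and only if $\psi(x_0)<U_*(x_0)$.
\end{itemize}
\end{theorem}

Part (i) answers the second question affirmatively. By (iii) and (iv), neither barrier can be improved at any point. For general obstacles, solvability cannot be decided by comparison with a fixed function, because it is not monotone in $\psi$ (Remark~\ref{rem:mono}). The exact criterion is the following implicit one. Roughly speaking, a \emph{singular solution} is a concave equilibrium shape which touches $\psi$ and has a vertical tangent at an end; see Definition~\ref{def}. Such shapes belong to the circle of ideas of the pseudographs in \cite{Mu19}.

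\begin{theorem}\label{thm3}
For every obstacle exactly one of the following holds: either \eqref{M} has a solution, or there is a singular solution.
\end{theorem}

The arguments of \cite{Y,Mi21} reduce the problem to one free arc with a known horizontal tangent. This reduction is not available when the coincidence set is unknown. We take the slope as the independent variable and compare two solutions at their common tangent lines. The energy density is a concave function of the slope, and a Wronskian is monotone along the common tangents. Near the ends of the graphs we use a new inequality for the quantity $(1+u'^2)/|u''|-ru$, which vanishes identically for $U_0$.

Two ingredients come from earlier work. The concavity of the density is a reformulation of Euler's substitution, as used in \cite{DG,DD,DMOY}, and its affine form on free arcs appears in \cite{Mu19,Y}. Parametrizing a convex curve by its tangent direction is a classical device; see \cite{Mi20} for its use in a uniqueness proof for clamped elasticae.

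Section~\ref{s2} introduces coercive approximations of $\W$ and discusses the barriers. Section~\ref{s3} describes solutions in the slope variable. Section~\ref{s4} contains the comparison argument and the proof of Theorem~\ref{thm1}. Theorems~\ref{thm2} and~\ref{thm3} are proved in Section~\ref{s5}, and Section~\ref{s6} deals with the gradient flow.

\section{Preliminaries}\label{s2}

We shall often use the identities
\begin{equation}\label{kg}
k=(1+q^2)g,\qquad k'=-rqg,\qquad k(q)=r\int_q^\infty tg(t)\,dt .
\end{equation}
By a \emph{weight} $\gamma$ we mean either $g$ or one of the even $C^2$ functions
\[
g_N(q):=g(q)\big(1+\max\{|q|-N,0\}^3\big),\qquad N\in\N .
\]
Thus $g_N\ge g$, with equality on $[-N,N]$, and $\inf_\R g_N>0$ because $2+r<3$. Let $\W_\gamma(u):=\int_0^1|\gamma(u')u''|^p\,dx$, and let $(\mathrm P_\gamma)$ be problem \eqref{P} with $\W_\gamma$ in place of $\W$. The first variation is
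\begin{equation}\label{var}
\W_\gamma'(u)(\varphi)=-p\int_0^1\zeta\,\big(\gamma(u')\varphi'\big)'\,dx,\qquad
\zeta:=-|\gamma(u')u''|^{p-2}\gamma(u')u''.
\end{equation}

\begin{lemma}\label{lem:pen}
The functional $\W_{g_N}$ attains its minimum on $M$, and also on $\Msym$ if $\psi$ is symmetric. For any weight $\gamma$, minimizers of $\W_\gamma$ on $M$ solve $(\mathrm P_\gamma)$, and so do minimizers on $\Msym$ if $\psi$ is symmetric. A solution $u$ of $(\mathrm P_{g_N})$ with $\|u'\|_\infty\le N$ solves \eqref{P}.
\end{lemma}

\begin{proof}
The set $\Msym$ contains $Kx(1-x)$ for large $K$. Since $\inf g_N>0$, minimizing sequences are bounded in $W^{2,p}$. If $v_j\rightharpoonup v$ in $W^{2,p}$, then $\gamma(v_j')v_j''\rightharpoonup\gamma(v')v''$ in $L^p$. This gives existence.

Minimizers on $M$ solve $(\mathrm P_\gamma)$ because $M$ is convex. If $\psi$ is symmetric and $u$ minimizes on $\Msym$, then, as in \cite[Lemma 2.1]{Y},
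\[
\W_\gamma'(u)(v-u)=\W_\gamma'(u)\big(\tfrac12(v+v^*)-u\big)\ge0\quad\text{for }v\in M.
\]
The last assertion follows from \eqref{var}.
\end{proof}

By \eqref{kg}, $\Phi(q)$ is the mean of $t$ over $(q,\infty)$ with respect to $g\,dt$. Hence
\begin{equation}\label{Phi}
\Phi(q)>\max\{q,0\},\qquad \Phi'=\frac{g}{\Gamma}\,(\Phi-q)>0 .
\end{equation}

\begin{lemma}\label{lem:Theta}
The function $\Theta$ is well defined, and for $0<x<1$ and $y>0$,
\begin{equation}\label{Theta}
y\ge\Theta(x)\iff y\ge x\,\Phi\Big(\frac{1-x}{y}\Big).
\end{equation}
There is $x_*\in(0,\frac12)$ such that $\Theta<U_0$ on $(0,x_*)$ and $\Theta\ge U_0$ on $[x_*,1)$.
\end{lemma}

\begin{proof}
By \eqref{Phi}, the map $y\mapsto y-x\Phi((1-x)/y)$ increases strictly from $-\infty$ to $\infty$. This proves the first part.

At $x=\Gamma(q)/c_0$ we have $U_0(x)=x\Phi(q)$. So $U_0(x)>\Theta(x)$ is equivalent to $qU_0(x)>1-x$, that is, to $qk(q)/r-\Gamma(-q)>0$. The last expression is negative at $q=0$, has derivative $(\frac1r-1)k>0$, and tends to $\infty$ as $q\to\infty$. If $q_*>0$ is its zero, take $x_*=\Gamma(q_*)/c_0$.
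\end{proof}

\section{Concavity and coincidence set}\label{s3}

Let $\mathcal C$ be the class of $v\in C([0,1])\cap C^2((0,1))$ with $v''<0$ in $(0,1)$. For $v\in\mathcal C$ put
\[
a_v:=v'(0+),\qquad b_v:=v'(1-),\qquad I_v:=(b_v,a_v),
\]
where infinite values are allowed. For $q\in I_v$ define $x_v(q)$ by $v'(x_v(q))=q$, and put
\[
y_v(q):=v(x_v(q)),\qquad \rho_v(q):=\frac1{|v''(x_v(q))|}.
\]
Then $x_v'=-\rho_v$ and $y_v'=-q\rho_v$. The Legendre transform
\[
h_v(q):=\max_{0\le x\le1}\big(v(x)-qx\big),\qquad q\in\R,
\]
is of class $C^1(\R)$ and determines $v$. On $I_v$ we have
\begin{equation}\label{h1}
h_v=y_v-qx_v>\max\{v(0),v(1)-q\},\qquad h_v'=-x_v,\qquad h_v''=\rho_v,
\end{equation}
while
\begin{equation}\label{h2}
h_v=v(0)\ \text{ for }q\ge a_v,\qquad h_v=v(1)-q\ \text{ for }q\le b_v .
\end{equation}
Given a weight $\gamma$, we regard the energy density as a function of the slope:
\begin{equation}\label{rho}
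w_v:=(\gamma/\rho_v)^p,\qquad\text{that is,}\qquad \rho_v=\gamma\,w_v^{\,r-1}.
\end{equation}
We call $q\in I_v$ a \emph{contact slope} of $v$ if $y_v(q)=\psi(x_v(q))$.

\begin{definition}\label{def}
A function $v\in\mathcal C$ is a \emph{$\gamma$-solution} if the following hold.
\begin{itemize}
\item[(S1)] $v\ge\psi$, and $v$ has at least one contact slope.
\item[(S2)] $w_v$ is concave on $I_v$, and affine on every subinterval that contains no contact slope.
\item[(S3)] One of the two conditions below holds for $v$, and one holds for $v^*$:
\begin{itemize}
\item[$\bullet$] $a_v<\infty$, $v(0)=0$ and $w_v(a_v-)=0$;
\item[$\bullet$] $a_v=\infty$, $\gamma=g$, $v(0)\ge0$ and $w_v$ is constant near $\infty$.
\end{itemize}
\end{itemize}
A \emph{singular solution} is a $g$-solution for which $I_v$ is unbounded.
\end{definition}

A $\gamma$-solution is positive in $(0,1)$ and satisfies $b_v<0<a_v$. Its contact slopes form a compact subset of $I_v$, so $w_v$ is affine near both ends of $I_v$. If $\psi$ is a cone, then $v$ touches $\psi$ only at the apex, because $v''<0$.

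If $I_v=\R$, then the positive concave function $w_v$ is constant. Hence $\rho_v=g/c_0$ and $v=U_0+s$ with $s\ge0$. Conversely, $U_0+s$ is a singular solution whenever $s:=\max(\psi-U_0)\ge0$.

Finally, $v^*$ is a $\gamma$-solution for the obstacle $\psi^*$. The functions $y,\rho,w$ of $v^*$ at $q$ are those of $v$ at $-q$, and
\[
x_{v^*}(q)=1-x_v(-q),\qquad h_{v^*}(q)=h_v(-q)-q .
\]
We refer to this as \emph{reflection}.

The next lemma restates the analysis of \cite{DD,DMOY}. We include the proof, since the weights $g_N$ are not covered there.

\begin{lemma}\label{lem:EL}
Every solution $u$ of $(\mathrm P_\gamma)$ belongs to $C^2([0,1])$ and is a $\gamma$-solution with bounded $I_u$. If $\{u=\psi\}$ is finite, then $u\notin C^3((0,1))$.
\end{lemma}

\begin{proof}
The set $\{u=\psi\}$ is a compact subset of $(0,1)$. The functional $\W_\gamma'(u)$ is nonnegative on nonnegative functions, and it vanishes on functions supported in $[0,1]\setminus\{u=\psi\}$. Hence there is a finite measure $\mu\ge0$ supported in $\{u=\psi\}$ such that $\W_\gamma'(u)(\varphi)=p\int\varphi\,d\mu$ for all $\varphi\in W^{2,p}\cap W^{1,p}_0$. Put $m(x):=\mu((x,1))+C$. By \eqref{var},
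\[
-\int_0^1\zeta\,(\gamma(u')\chi)'\,dx=\int_0^1m\chi\,dx
\]
for all $\chi\in W^{1,p}(0,1)$ of mean zero. We choose $C$ so that this also holds for $\chi=1$, and hence for all $\chi$. Since $\gamma(u')\chi$ ranges over $W^{1,p}(0,1)$, we obtain
\[
\zeta\in W^{1,\infty}(0,1),\qquad \zeta'=\frac m{\gamma(u')},\qquad \zeta(0)=\zeta(1)=0 .
\]
In particular $u\in C^2([0,1])$.

As $u\not\equiv0$, we have $\zeta\not\equiv0$, so the nonincreasing function $m$ takes both signs. Therefore $\mu\ne0$ and $\zeta>0$ in $(0,1)$. This gives $u\in\mathcal C$ and (S1). Next, $w_u(u')=\zeta^{1/r}$ yields (S3). Moreover $(\zeta^{1/r})'=|u''|m/r$, so
\[
w_u'(q)=-\tfrac1r\,m(x_u(q))\quad\text{a.e. in }I_u .
\]
This is nonincreasing in $q$, and constant on intervals without contact slopes, which is (S2).

If $\{u=\psi\}$ is finite, then $m$ has a jump. So $\zeta=(\gamma(u')|u''|)^{p-1}$ is not $C^1$ in $(0,1)$, and $u$ is not $C^3$.
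\end{proof}

\section{Comparison at common tangents}\label{s4}

\subsection{An inequality along one solution}

For a $\gamma$-solution $v$ and $q\in I_v$ put
\[
\Lambda_v(q):=(1+q^2)\rho_v(q)-r\,y_v(q),\qquad \xi_v(q):=x_v(q)+q\,y_v(q).
\]
The normal line at $(x_v,y_v)$ meets the horizontal axis at $\xi_v$. Reflection replaces $\Lambda_v(q)$ and $\xi_v(q)$ by $\Lambda_v(-q)$ and $1-\xi_v(-q)$.

\begin{lemma}\label{lem:mom}
Let $v$ be a $\gamma$-solution, $a:=a_v$ and $q\in I_v$. If $\gamma=g_N$, assume that $|q|\le N$.
\begin{itemize}
\item[(i)] If $a<\infty$ and $\gamma=g$ on $[q,a]$, then $(a-q)\Lambda_v(q)\ge r\xi_v(q)$. Equality holds if and only if $w_v$ is affine on $(q,a)$.
\item[(ii)] If $a<\infty$ and $w_v$ is affine on $(q,a)$, then $(a-q)\Lambda_v(q)\le r\xi_v(q)$.
\item[(iii)] If $a=\infty$ and $w_v$ is affine on $(q,\infty)$, then $\Lambda_v(q)=-rv(0)\le0$ and $y_v(q)\ge x_v(q)\Phi(q)$.
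\end{itemize}
\end{lemma}

\begin{proof}
We omit the index $v$. Let $a<\infty$, and set
\[
\beta(t):=(a-t)^rk(t),\qquad \sigma(t):=\frac{\gamma(t)}{g(t)}\Big(\frac{w(t)}{a-t}\Big)^{r-1}.
\]
The function $\sigma$ is Lipschitz on $[q,a]$, because $w$ is a positive multiple of $a-t$ near $a$. By \eqref{kg}, $\beta'=-r(1+at)(a-t)^{r-1}g$. Hence $r(1+at)\rho=-\sigma\beta'$. Since $v(0)=0$,
\[
r\big(x(q)+ay(q)\big)=r\int_q^a(1+at)\rho\,dt=\sigma(q)\beta(q)+\int_q^a\beta\sigma'\,dt .
\]
As $\sigma(q)\beta(q)=(a-q)(1+q^2)\rho(q)$, this can be written as
\begin{equation}\label{id}
(a-q)\Lambda(q)-r\xi(q)=-\int_q^a\beta\sigma'\,dt .
\end{equation}
Since $w$ is concave and vanishes at $a$, the quotient $w(t)/(a-t)$ is nondecreasing. It is constant on $(q,a)$ exactly when $w$ is affine there. Thus $\sigma'\le0$ in case (i), which proves (i). In case (ii), $\sigma$ is a positive multiple of $\gamma/g$, which is nondecreasing on $[q,a]$. This proves (ii).

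In case (iii), $\rho=\lambda g$ on $[q,\infty)$ for some $\lambda>0$. Therefore $x(q)=\lambda\Gamma(q)$ and $y(q)=v(0)+\lambda k(q)/r$, and the claims follow.
\end{proof}

By reflection, every $g$-solution with $b_v>-\infty$ satisfies
\begin{equation}\label{refl}
(q-b_v)\Lambda_v(q)\ge r\big(1-\xi_v(q)\big),
\end{equation}
with equality if and only if $w_v$ is affine on $(b_v,q)$. Adding this to Lemma~\ref{lem:mom}(i), we see that every solution $u$ of \eqref{P} satisfies
\begin{equation}\label{pos}
\Lambda_u\ge\frac r{a_u-b_u}>0\quad\text{on }I_u .
\end{equation}

\subsection{Comparison of two solutions}

The aim of this subsection is the following result.

\begin{proposition}\label{prop:comp}
Let $u$ solve \eqref{P}. Let $v$ be a $\gamma$-solution, where $\gamma=g$, or $\gamma=g_N$ with $N>\|u'\|_\infty$. Then $v=u$.
\end{proposition}

Fix such $u$ and $v$. The interval $J:=I_u\cap I_v$ contains $0$, and $\gamma=g$ on $J$. Put
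\[
H:=h_v-h_u\ \text{ on }\R,\qquad E:=w_v-w_u\ \text{ on }J,\qquad Z:=\{q\in J\mid H(q)=0\}.
\]
Thus $Z$ is the set of slopes of common tangent lines. By \eqref{h1} and \eqref{rho},
\begin{equation}\label{H2}
H''=g\,\big(w_v^{\,r-1}-w_u^{\,r-1}\big)\quad\text{on }J,
\end{equation}
so $H''$ has the sign of $-E$. The product $T:=EH'$ does not change if $u$ and $v$ are interchanged, and reflection replaces $T(q)$ by $-T(-q)$.

\begin{lemma}\label{lem:wr}
The following hold.
\begin{itemize}
\item[(i)] $H>0$ on $I_v\setminus I_u$, and $H<0$ on $I_u\setminus I_v$.
\item[(ii)] $w_v$ is affine on every subinterval of $I_v$ on which $H>0$, and $w_u$ is affine on every subinterval of $I_u$ on which $H<0$.
\item[(iii)] $Z$ is not empty.
\item[(iv)] If $c<c'$ belong to $Z$, then $T(c)\ge T(c')$. Equality implies $H\equiv0$ on $[c,c']$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{h1}, \eqref{h2} and (S3). If $q$ is a contact slope of $v$ and $x=x_v(q)$, then
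\[
h_v(q)=\psi(x)-qx\le u(x)-qx\le h_u(q).
\]
So $H\le0$ at contact slopes of $v$, and likewise $H\ge0$ at contact slopes of $u$. With (S2) this gives (ii). By (i), all contact slopes lie in $J$, so (S1) and the intermediate value theorem give (iii).

By (ii) and concavity, the measure $E''$ is nonnegative on $\{H>0\}$ and nonpositive on $\{H<0\}$. Thus $HE''$ is a nonnegative measure. Integrating by parts twice and using $H(c)=H(c')=0$, we get
\[
T(c')-T(c)=\int_c^{c'}EH''\,dq-(HE'')\big((c,c')\big)\le0 .
\]
By \eqref{H2}, equality forces $E\equiv0$ on $[c,c']$. Then $H''\equiv0$, and so $H\equiv0$ there.
\end{proof}

\begin{lemma}\label{lem:end}
One of the following two cases occurs.
\begin{itemize}
\item[(A)] $a_u=a_v$, and $H\equiv0$ in a left neighbourhood of this number.
\item[(B)] $Z$ has a largest element $c$. If $u,v$ are relabelled $v_+,v_-$ so that $h_+>h_-$ immediately to the right of $c$, then
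\[
\Lambda_+(c)<\Lambda_-(c)\quad\text{and}\quad H'(c)\ne0 .
\]
If moreover $c\ge0$, then $T(c)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
If $a_u\ne a_v$, then $H\ne0$ at $\sup J$ by Lemma~\ref{lem:wr}(i). If $a_u=a_v=a$, then $w_u$ and $w_v$ are positive multiples of $a-q$ near $a$. By \eqref{H2}, $H''$ then either vanishes identically or has a strict sign in a left neighbourhood of $a$, while $H(a)=H'(a)=0$. So, unless (A) holds, $Z$ has a largest element $c$.

By Lemma~\ref{lem:wr}(i) and (ii), we have $a_+\ge a_-$, $h_+>h_-$ on $(c,a_+)$, and $w_+$ is affine on $(c,a_+)$. As $a_-\le a_u$, Lemma~\ref{lem:mom}(i) applies to $v_-$. From now on all functions are evaluated at $c$. From $h_+=h_-$ and $h_+'\ge h_-'$ we obtain
\begin{equation}\label{xy}
x_+\le x_-,\qquad y_+-y_-=c\,(x_+-x_-),\qquad \xi_+-\xi_-=(1+c^2)(x_+-x_-)\le0 .
\end{equation}

Suppose first that $\Lambda_+\le0$. By \eqref{pos}, $v_+$ is not $u$. Hence $v_-=u$ and $\Lambda_+\le0<\Lambda_-$.

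Suppose next that $\Lambda_+>0$. Then $a_+<\infty$ by Lemma~\ref{lem:mom}(iii), and the other two parts of that lemma give
\[
(a_--c)\Lambda_+\le(a_+-c)\Lambda_+\le r\xi_+\le r\xi_-\le(a_--c)\Lambda_- .
\]
If equality held throughout, then $a_+=a_-=:a$, $x_+=x_-$, and $w_-$ would be affine on $(c,a)$. The functions $\rho_\pm$ would then be proportional on $(c,a)$, with equal integrals $x_\pm$. This would give $H\equiv0$ on $(c,a)$, a contradiction. Hence $\Lambda_+<\Lambda_-$ in both cases.

By \eqref{xy}, this inequality reads
\begin{equation}\label{rr}
(1+c^2)(\rho_+-\rho_-)<rc\,(x_+-x_-).
\end{equation}
If $x_+=x_-$, then $h_+-h_-$ has a double zero at $c$ with negative second derivative. This is impossible, since it is positive to the right of $c$. So $x_+<x_-$, and $H'(c)\ne0$. If $c\ge0$, then \eqref{rr} gives $\rho_+<\rho_-$, that is, $w_+>w_-$. Hence $T(c)=(w_+-w_-)(x_--x_+)>0$.
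\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
By Lemmas~\ref{lem:wr}(iv) and~\ref{lem:end},
\begin{equation}\label{T}
\text{if $Z$ meets $[0,\infty)$, then $T\ge0$ on $Z$, and $T>0$ on $Z$ in case (B).}
\end{equation}
We distinguish two cases.

\smallskip\noindent
\textbf{Case I.} \textsl{$Z$ meets both $[0,\infty)$ and $(-\infty,0]$.}
By \eqref{T} and its reflection, $T\equiv0$ on $Z$, and (A) holds both for $u,v$ and for $u^*,v^*$. Thus $I_u=I_v=J$, and $H$ vanishes near both ends of $J$. By Lemma~\ref{lem:wr}(iv) it vanishes on $J$. Hence $h_u=h_v$ on $\R$, and $u=v$.

\smallskip\noindent
\textbf{Case II.} \textsl{$Z$ lies in one of the open half-lines.}
We derive a contradiction. After reflection we may assume that $Z\subset(0,\infty)$. Then (A) fails for $u^*,v^*$. So by Lemma~\ref{lem:end}, $Z$ has a smallest element $c>0$, and $H'(c)\ne0$. Relabel $u,v$ as $v_1,v_2$ so that $D:=h_2-h_1$ satisfies $D'(c)>0$. Then $h_1>h_2$ immediately to the left of $c$, and the same lemma gives
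\begin{equation}\label{L12}
\Lambda_1(c)<\Lambda_2(c).
\end{equation}
If $c$ is also the largest element of $Z$, then Lemma~\ref{lem:end} for $u,v$ gives the opposite inequality. So $Z$ has a next element $c'>c$. On $(c,c')$ we have $D>0$, and $w_2$ is affine there.

We claim that $w_1(c')\ge w_2(c')$. If $D'(c')<0$, this follows from $T(c')=(w_2-w_1)(c')\,D'(c')\ge0$, which holds by \eqref{T}. If $D'(c')=0$, then $D''(c')\ge0$, and the claim follows from \eqref{H2}.

Put $\ell(q):=(c'-q)/(c'-c)$. Since $D(c)=D(c')=0$, Taylor's formula gives
\begin{equation}\label{Tay}
0<D'(c)=\int_c^{c'}\ell\,g\,\big(w_1^{\,r-1}-w_2^{\,r-1}\big)\,dq .
\end{equation}
Let $\lambda:=w_1(c)/w_2(c)$. As $w_1$ is concave and $w_2$ is affine, the claim yields $w_1\ge\min\{\lambda,1\}\,w_2$ on $[c,c']$. So \eqref{Tay} forces $\lambda<1$. Moreover $w_2\ge\ell\,w_2(c)$ on $[c,c']$, whence
\[
\ell\,w_2^{\,r-1}\le\ell^{\,r}w_2(c)^{r-1}\le w_2(c)^{r-1}.
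\]
Inserting these bounds in \eqref{Tay}, we find
\[
D'(c)\le(\lambda^{r-1}-1)\,w_2(c)^{r-1}\,\Gamma(c)=\big(w_1(c)^{r-1}-w_2(c)^{r-1}\big)\Gamma(c).
\]
Finally, $y_1(c)-y_2(c)=cD'(c)$ with $c>0$, and $rc\,\Gamma(c)<k(c)$ by \eqref{Phi}. Therefore
\[
\Lambda_1(c)-\Lambda_2(c)=k(c)\big(w_1(c)^{r-1}-w_2(c)^{r-1}\big)-rc\,D'(c)>0,
\]
which contradicts \eqref{L12}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

\begin{proof}
Let $u$ solve \eqref{P}. Any other solution is a $g$-solution by Lemma~\ref{lem:EL}, so it equals $u$ by Proposition~\ref{prop:comp}.

Given $v\in M$, choose $N>\max\{\|u'\|_\infty,\|v'\|_\infty\}$, and let $u_N$ minimize $\W_{g_N}$ on $M$. By Lemmas~\ref{lem:pen} and~\ref{lem:EL}, $u_N$ is a $g_N$-solution. Proposition~\ref{prop:comp} gives $u_N=u$, and so
\[
\W(u)=\W_{g_N}(u_N)\le\W_{g_N}(v)=\W(v).
\]
Thus $u$ solves \eqref{M}. It is the only minimizer, because minimizers solve \eqref{P}. If $\psi=\psi^*$, then $u^*$ is a minimizer too, so $u=u^*$. The regularity statements are in Lemma~\ref{lem:EL}.
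\end{proof}

\section{Existence and non-existence}\label{s5}

By Theorem~\ref{thm1}, problems \eqref{M} and \eqref{P} are equivalent.

\begin{proposition}\label{prop:lim}
If \eqref{P} has no solution, then there is a singular solution. If in addition $\psi$ is symmetric, there is one of the form $U_0+s$ with $s\ge0$.
\end{proposition}

\begin{proof}
Let $u_N$ minimize $\W_{g_N}$ on $M$, or on $\Msym$ if $\psi$ is symmetric. It is a $g_N$-solution, and we write $a_N,b_N,I_N,x_N,w_N$ for the associated objects. By Lemma~\ref{lem:pen}, $\|u_N'\|_\infty>N$ for every $N$. Also $b_N\le-\max\psi$ by concavity. After reflection and passage to a subsequence we may therefore assume that $a_N\to\infty$ and $b_N\to b\in[-\infty,0)$. In the symmetric case $b=-\infty$. We pass to further subsequences without comment.

\smallskip\noindent
\textbf{Step 1.} \textsl{Compactness.}
Choose $\delta>0$ such that $\psi<0$ outside $[\delta,1-\delta]$. Each $u_N$ touches $\psi$ in $[\delta,1-\delta]$, so concavity gives $0\le u_N\le C_0:=\max\psi/\delta$. Hence $u_N\to v$ locally uniformly in $(0,1)$, where $v$ is concave and extends continuously to $[0,1]$. We have $v\ge0$ and $v\ge\psi$, and $v$ touches $\psi$ in $[\delta,1-\delta]$.

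Comparing with a fixed parabola in $\Msym$, we get
\[
\int_{I_N}g_Nw_N^{\,r}\,dq=\W_{g_N}(u_N)\le C,\qquad\text{while}\qquad\int_{I_N}g_Nw_N^{\,r-1}\,dq=1 .
\]
On a nondegenerate compact interval $K\subset(b,\infty)$, these relations bound $\min_Kw_N$ from above and $\max_Kw_N$ from below. Positivity and concavity give $\max_Kw_N\le C_K\min_Kw_N$ for large $N$. So $w_N$ converges locally uniformly on $(b,\infty)$ to a positive concave function $w$. Consequently $x_N\to X$ in $C^1_{\rm loc}((b,\infty))$, where $X'=-gw^{r-1}$.

\smallskip\noindent
\textbf{Step 2.} \textsl{Identification of the limit.}
By concavity, $qx_N(q)\le C_0$ for $q>0$, and $|q|(1-x_N(q))\le C_0$ for $q<0$. If $b$ is finite, then $w_N(q)\ge w_N(0)(1-q/b_N)$ on $(b_N,0)$, and so
\[
1-x_N(q)=\int_{b_N}^qg_Nw_N^{\,r-1}\,dt\le C(q-b_N)^r\quad\text{for }b_N<q<0 .
\]
In either case $X$ is a $C^1$ diffeomorphism of $(b,\infty)$ onto $(0,1)$, and $u_N'\to X^{-1}$ locally uniformly. Hence $v\in\mathcal C$, $I_v=(b,\infty)$, $x_v=X$, and $w_v=w$ for the weight $g$. In particular (S1) holds.

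If a compact interval $K\subset I_v$ contains no contact slope of $v$, then for large $N$ it contains none of $u_N$. So $w$ is affine on $K$, which proves (S2).

Fix $q_1$ with $X(q_1)<\delta$. For $q>q_1$ and large $N$,
\[
w_N(q)=w_N(q_1)\frac{a_N-q}{a_N-q_1}\longrightarrow w(q_1),
\]
so $w$ is constant near $\infty$. The same argument at the other end shows that $w$ is constant near $-\infty$ if $b=-\infty$, and that $w(b+)=0$ if $b$ is finite. In the latter case $u_N(x)\le|b_N|(1-x)$ gives $v(1)=0$. This proves (S3), so $v$ is a singular solution. If $b=-\infty$, then $I_v=\R$ and $v=U_0+s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
By Proposition~\ref{prop:lim}, at least one alternative holds. They cannot both hold, since by Proposition~\ref{prop:comp} the singular solution would coincide with a function of bounded slope.
\end{proof}

\begin{lemma}\label{lem:touch}
Every singular solution $v$ touches $\psi$ at a point $x\in(0,1)$ with $\psi(x)\ge U_*(x)$.
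\end{lemma}

\begin{proof}
If $I_v=\R$, then $v\ge U_0\ge U_*$. Otherwise we may assume by reflection that $a_v=\infty$ and $b_v>-\infty$. Let $c$ be the largest contact slope, and let $(x,y)$ be the corresponding contact point. By Lemma~\ref{lem:mom}(iii), $\Lambda_v(c)\le0$ and $y\ge x\Phi(c)$. Then \eqref{refl} gives $x+cy\ge1$, that is, $c\ge(1-x)/y$. Hence $y\ge x\Phi((1-x)/y)$, and $\psi(x)=y\ge\Theta(x)$ by \eqref{Theta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
(i) Suppose that $u(x_1)\ge U_0(x_1)$ for some $x_1\in(0,1)$. The function
\[
\tilde\psi(x):=\max\{\psi(x),\,u(x)-|x-x_1|\}
\]
satisfies Assumption~\ref{ass} and $\psi\le\tilde\psi\le u$. So $u$ solves \eqref{M} for the obstacle $\tilde\psi$. But $s:=\max(\tilde\psi-U_0)\ge0$, so $U_0+s$ is a singular solution for $\tilde\psi$. This contradicts Theorem~\ref{thm3}.

(ii) This follows from Theorem~\ref{thm3} and Lemma~\ref{lem:touch}.

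(iii) Necessity is (i). If \eqref{M} has no solution, then by Proposition~\ref{prop:lim} some $U_0+s$ with $s\ge0$ touches $\psi$ in $(0,1)$. So $\psi<U_0$ fails.

(iv) Put $y_0:=\psi(x_0)>0$. A $g$-solution touches $\psi$ only at $x_0$. So if $y_0<U_*(x_0)$, there is no singular solution by Lemma~\ref{lem:touch}, and \eqref{M} is solvable.

Conversely, let $u$ be a solution and $c:=u'(x_0)$. Since $w_u$ is affine on $(b_u,c)$, equality holds in \eqref{refl} at $c$. By \eqref{pos} we get $\xi_u(c)<1$, that is, $c<(1-x_0)/y_0$. Now put $F:=x_u-y_u/\Phi$ on $I_u$. By \eqref{kg}, \eqref{Phi} and \eqref{pos},
\[
F'=-\Big(1-\frac q\Phi\Big)\frac{\Lambda_u}{1+q^2}<0,\qquad F(a_u-)=0 .
\]
Hence $F(c)>0$, and
\[
y_0<x_0\Phi(c)<x_0\Phi\Big(\frac{1-x_0}{y_0}\Big).
\]
By \eqref{Theta}, $y_0<\Theta(x_0)$. Reflection gives $y_0<\Theta(1-x_0)$, and (i) gives $y_0<U_0(x_0)$.
\end{proof}

\begin{remark}\label{rem:mono}
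Let $\psi$ be a cone with apex at $x_0<x_*$ and with $U_*(x_0)\le\psi(x_0)<U_0(x_0)$. Then $\psi<U_0$ by the concavity of $U_0$, yet \eqref{M} has no solution. On the other hand, \eqref{M} is solvable for the larger, symmetric obstacle $\max\{\psi,\psi^*\}$. So raising the obstacle can restore existence.
\end{remark}

\section{Application to the parabolic problem}\label{s6}

Let $p=2$. Following \cite{OY,Y}, we consider global weak solutions of the $L^2$-gradient flow with obstacle. By this we mean maps $u:[0,\infty)\to M$ with the following two properties. First, for every $T>0$ we have $u\in L^\infty(0,T;H^2)\cap H^1(0,T;L^2)$ and
\begin{equation}\label{GF}
\int_0^T\Big[(\partial_tu,v-u)_{L^2}+\W'(u)(v-u)\Big]dt\ge0
\end{equation}
for all $M$-valued $v$ of the same regularity with $v(0)=u(0)$. Second,
\begin{equation}\label{EI}
\W(u(t_2))+\frac12\int_{t_1}^{t_2}\|\partial_tu\|_{L^2}^2\,dt\le\W(u(t_1))\quad\text{for }0\le t_1\le t_2 .
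\end{equation}
In \cite[Section 5]{Y}, such a solution with uniformly bounded slope is constructed when $\psi$ and $u(0)$ are symmetric and $\W(u(0))<c_0^2$. Its convergence is proved there for symmetric cones; see also \cite{Mu21}. Theorem~\ref{thm1} removes the restriction on the obstacle.

\begin{theorem}\label{thm4}
Let $u$ be a global weak solution with $\sup_{t\ge0}\|u'(t)\|_\infty<\infty$. Then \eqref{M} has a solution $u_\infty$, and $u(t)\to u_\infty$ in $H^2(0,1)$ as $t\to\infty$.
\end{theorem}

\begin{proof}
By \eqref{EI} and the slope bound, $\{u(t)\}$ is bounded in $H^2$. Test \eqref{GF} with $u+\theta(t)(v-u)$, where $\theta\in C_c^\infty((0,T))$, $0\le\theta\le1$, and $v$ runs through a countable dense subset of $M$. It follows that for almost every $t$,
\begin{equation}\label{pt}
(\partial_tu(t),v-u(t))_{L^2}+\W'(u(t))(v-u(t))\ge0\quad\text{for all }v\in M .
\end{equation}
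By \eqref{EI} we can choose such times $t_j\to\infty$ with $\|\partial_tu(t_j)\|_{L^2}\to0$. We may assume that $u_j:=u(t_j)$ converges to some $u_\infty\in M$, weakly in $H^2$ and strongly in $C^1$. Taking $v=u_\infty$ in \eqref{pt} gives
\[
0\le o(1)+2\int_0^1g(u_j')^2u_j''(u_\infty-u_j)''\,dx=o(1)-2\int_0^1g(u_j')^2|u_j''-u_\infty''|^2\,dx .
\]
Hence $u_j\to u_\infty$ in $H^2$. Letting $j\to\infty$ in \eqref{pt}, we see that $u_\infty$ solves \eqref{P}. By Theorem~\ref{thm1} it is the unique minimizer.

By \eqref{EI}, $\W(u(t))$ decreases to $\W(u_\infty)$. So every weak $H^2$ limit point of $u(t)$ as $t\to\infty$ is a minimizer, and therefore equals $u_\infty$. Thus $u(t)\to u_\infty$ in $C^1$, and $g(u'(t))u''(t)\rightharpoonup g(u_\infty')u_\infty''$ in $L^2$ with convergence of the norms. The latter convergence is therefore strong, and the assertion follows.
\end{proof}

\end{document}
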